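# Exact Coupling Constant and Bethe Equations for Anyons in a Narrow Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the coupling constant of the one-dimensional Bose gas which describes anyons in a narrow harmonic channel, for every value of the statistics parameter $\alpha$. The two-anyon phase shift is obtained exactly. The inverse coupling is an explicit power series in $\cos\pi\alpha$ which converges for all $0<\alpha<1$ and reduces to a single term for semions. For any fixed number of anyons, we prove that the low-lying levels follow from Bethe equations with this phase shift, up to an error of sixth order in the channel width. The $\delta$-function gas fails at third order.

PACS numbers: 05.30.Pr, 03.65.Nk, 02.30.Ik

---

Identical particles in a plane can acquire any phase $e^{i\pi\alpha}$ under an exchange [1]. On a line, the simplest interpolation between bosons and fermions is the Bose gas with a $\delta$-function repulsion of strength $c$ [2]. Sen [3] conjectured that anyons in a harmonic channel of width $b$ reduce to this gas with $c=f(\alpha)/b$. He posed the problem of finding $f$, and obtained $f\simeq\sqrt{2\pi}\,|\alpha|$ near bosons. Hansson, Leinaas and Myrheim [4] had earlier related $\alpha$ to a one-dimensional boundary condition for two confined anyons. For a thin cylinder, this relation was found to leading order near fermions in [5]. More recently, Rougerie and Yang [6] proved that $N$ trapped anyons become impenetrable bosons as $b\to0$. That limit does not depend on $\alpha$, and they left the dependence at higher orders open. To our knowledge, $f$ has not been calculated at any intermediate value of $\alpha$.

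In this Letter, we find $f(\alpha)$ exactly and use the two-body solution to obtain the $N$-body spectrum. We measure lengths in units of the oscillator length $b$, and energies in units of half the transverse level spacing. The channel is periodic in $x$ with length $L$, so that a narrow channel means $L\gg1$.

In the gauge of [3], the vector potential acts only where two $x$ coordinates coincide. We may therefore order the particles as $x_1<\dots<x_N<x_{N+1}\equiv x_1+L$. We call $d_j=x_{j+1}-x_j$ the gap on the bond $j$, with indices taken modulo $N$. Wave functions are invariant under the cyclic relabelling $(x_j,y_j)\to(x_{j+1},y_{j+1})$. The energy is

$$Q(\Psi)=\int dx\,\Big[\|\nabla_x\Psi\|^2+\langle\Psi,H_\perp\Psi\rangle\Big],\qquad H_\perp=\sum_j\big(-\partial_{y_j}^2+y_j^2-1\big).\tag{1}$$

Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the $y$ variables, and the integral covers one period $0\le x_1<L$. The full scalar product will be written $(\cdot,\cdot)$. The statistics enters through the condition

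$$\Psi=U_j\Psi\ \ \text{at } d_j=0,\qquad U_j=e^{i\pi\alpha\,{\rm sgn}(y_{j+1}-y_j)}\times(\text{interchange of }y_j,\,y_{j+1}).\tag{2}$$

The Hamiltonian $H_2$ is defined by $Q$ on all finite-energy functions obeying (2). This is the usual regular (Friedrichs) definition of anyons [6,7]. Complex conjugation reverses the sign of $\alpha$, so we take $0<\alpha<1$. We will compare $H_2$ with

$$H_1=-\sum_j\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j).\tag{3}$$

Let us first state the results. A pair with momenta $k_1,k_2$ has relative momentum $k=(k_2-k_1)/\sqrt2$, and it scatters elastically if $k^2<2$. Put $\gamma=\cos\pi\alpha$ and $\kappa_n=\sqrt{2n-k^2}$ for $n\geq1$. For positive *odd* integers $m,m'$, define

$$w_m=2\kappa_m\prod_{n\ge1,\;n\ne m}\left|\frac{\kappa_n+\kappa_m}{\kappa_n-\kappa_m}\right|^{(-1)^{n-1}},\qquad K_{mm'}=\frac{\sqrt{w_mw_{m'}}}{\kappa_m+\kappa_{m'}},\qquad v_m=\frac{\sqrt{w_m}}{\kappa_m}.\tag{4}$$

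None of these depends on $\alpha$. We will see that $v$ is square summable and that $0\le K\le1$. Hence $z=(1-\gamma K)^{-1}v$ is given by a convergent geometric series. The exact phase shift, measured from that of fermions, is

$$\delta(k)=\sum_{n\ge1}(-1)^{n-1}\arcsin\frac{k}{\sqrt{2n}}+\arg\Big[1+i\gamma k\sum_m\frac{\sqrt{w_m}\,z_m}{\kappa_m+ik}\Big]\pmod\pi,\tag{5}$$

with $|\delta|<\pi/2$. The gas (3) has $\tan\delta=\sqrt2\,k/c$. Matching the two at small $k$, as is done for confined atoms [8], gives

$$f(\alpha)=\frac{\sqrt2}{\ell},\qquad \ell=\frac{\eta(1/2)}{\sqrt2}+\sum_{p\ge1}\big(v\cdot K^{p-1}v\big)\Big|_{k=0}\cos^p\pi\alpha,\tag{6}$$

where $\eta(s)=\sum_{n\ge1}(-1)^{n-1}n^{-s}$. For semions $\gamma=0$, so only the first terms of (5) and (6) survive. Thus

$$f(1/2)=\frac{2}{(1-\sqrt2)\,\zeta(1/2)}\approx3.306 .\tag{7}$$

For $N\geq 2$ anyons, choose distinct numbers $I_j\in\mathbb Z+(N-1)/2$ and consider

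$$k_jL+2\sum_{l\ne j}\delta\Big(\frac{k_j-k_l}{\sqrt2}\Big)=2\pi I_j,\qquad E=\sum_jk_j^2 .\tag{8}$$

For large $L$, the implicit function theorem gives a unique solution with $k_j=2\pi I_j/L+O(L^{-2})$. We will prove that *for fixed $N$, $\alpha$ and $n$, the $n$th eigenvalue of $H_2$ equals the $n$th smallest of these energies up to $O(L^{-8})$, with multiplicities counted.* Equations like (8) are known as the asymptotic Bethe ansatz [9]. Here they come with a proved error bound.

Below, $C$ denotes positive constants independent of $L$, and $X\asymp X'$ means that $X/X'$ lies between two positive constants.

We begin with two anyons, using $x=(x_2-x_1)/\sqrt2>0$ and $y=(y_2-y_1)/\sqrt2$. The relative Hamiltonian is $-\partial_x^2-\partial_y^2+y^2-1$. In terms of the normalized Hermite functions $h_n$, a solution with energy $k^2$ has the form

$$\psi=\Big(A\cos kx+\frac{\sin kx}{k}\Big)h_0(y)+\sum_{n\ge1}g_ne^{-\kappa_nx}h_n(y),\qquad\tan\delta=kA.\tag{9}$$

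Set $g_0=A$. The boundary value $g=\sum_n g_nh_n$ must lie in the space $\mathcal G$ of functions with $\sum_n\sqrt n\,|g_n|^2<\infty$ and $g(y)=e^{i\pi\alpha}g(-y)$ for $y>0$. Varying (1) gives the second boundary condition, $\langle g',\partial_x\psi\rangle=0$ at $x=0$. Explicitly,

$$\sum_{n\ge1}\kappa_n\,\overline{g'_n}\,g_n=\overline{g'_0}\qquad\text{for all }g'\in\mathcal G.\tag{10}$$

Let $\theta=\pi\alpha/2$ and $t=\tan\theta$, and write $g=g_0h_0+g^\perp$. The operator $U$ in (2) is unitary, and $\|(U-1)h_0\|=2\sin\theta$. Hence $Ug=g$ implies

$$|g_0|\sin\theta\le\|g^\perp\|.\tag{11}$$

The left side of (10) is therefore a coercive form on $\mathcal G$. By the Lax–Milgram lemma, (10) has a unique solution, which is analytic in $k^2$ for $|k^2|<2$. For real $k$,

$$A=\max_{g'\in\mathcal G}\Big[2\,{\rm Re}\,g_0'-\sum_{n\ge1}\kappa_n|g'_n|^2\Big]>0,\qquad\frac{dA}{dk^2}=\sum_{n\ge1}\frac{|g_n|^2}{2\kappa_n}>0 .\tag{12}$$

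For later use we write

$$\psi_k\equiv k\cos\delta\;\psi=\sin(kx+\delta)\,h_0(y)+\xi_k(x,y).\tag{13}$$

Both $\delta$ and the evanescent part $\xi_k$ are odd and analytic in $k$ near $k=0$.

To solve (10), we adapt the modified residue calculus of microwave theory [10]. In this part $j\geq0$ is even and $m$ is odd. Write $g(\pm y)=e^{\pm i\theta}G(y)$ for $y>0$. Then $g_j=2\cos\theta\int_0^\infty Gh_j$ and $g_m=2i\sin\theta\int_0^\infty Gh_m$. The functions $\sqrt2h_j$ and $\sqrt2h_m$ form two orthonormal bases on the half-line. Integration by parts gives their overlaps, and hence a relation between the coefficients:

$$O_{mj}=\frac{h_m'(0)\,h_j(0)}{m-j},\qquad g_m=it\sum_jO_{mj}\,g_j .\tag{14}$$

We now take $g'(\pm y)=e^{\pm i\theta}h_m(y)$ in (10), and find

$$\Big[\sum_{j\ge2}\kappa_jO_{mj}g_j-O_{m0}\Big]+t^2\Big[\kappa_m\sum_{j\ge0}O_{mj}g_j\Big]=0.\tag{15}$$

Introduce the meromorphic function

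$$F(s)=h_0(0)\,\frac{As-1}{s^2+k^2}+\sum_{j\ge2}\frac{h_j(0)\,g_j}{s-\kappa_j}.\tag{16}$$

The sum converges because $h_j(0)^2\asymp j^{-1/2}$. Since $\kappa_m^2-\kappa_j^2=2(m-j)$, the two brackets in (15) equal $h_m'(0)[F(\kappa_m)+F(-\kappa_m)]$ and $h_m'(0)[F(\kappa_m)-F(-\kappa_m)]$ respectively. Thus (15) becomes

$$F(\kappa_m)=-\gamma F(-\kappa_m).\tag{17}$$

By (14), the second bracket also equals $\kappa_mg_m/it$. Since $h_m'(0)^2\asymp\kappa_m$, we get $|F(-\kappa_m)|^2\asymp\kappa_m|g_m|^2$. Finite energy therefore implies

$$\sum_m|F(-\kappa_m)|^2<\infty.\tag{18}$$

Next we define

$$P(s)=\prod_{n\ge1}\Big(1-\frac s{\kappa_n}\Big)^{(-1)^{n-1}},\tag{19}$$

which has zeros at the $\kappa_m$ and poles at the $\kappa_j$ with $j\geq2$. The weights in (4) are $w_m=-P(-\kappa_m)/P'(\kappa_m)$. We need the size of $P$. With $\sigma=(s^2+k^2)/4$, the product formula for the Gamma function gives

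$$P(s)P(-s)=C\,\frac{\Gamma(1-\sigma)}{\Gamma(\frac12-\sigma)}=C\cot(\pi\sigma)\,\frac{\Gamma(\sigma+\frac12)}{\Gamma(\sigma)}.\tag{20}$$

For ${\rm Re}\,s\ge0$, let $q_n=\log|1+s/\kappa_n|$. Its second derivative with respect to $n$ is $O(n^{-2})$ uniformly in $s$, because $|\kappa_n+s|\ge\kappa_n$. Hence

$$\log|P(-s)|=\tfrac12q_1+\tfrac12\sum_m(q_m-2q_{m+1}+q_{m+2})=\tfrac12q_1+O(1),$$

so that $|P(-s)|\asymp(1+|s|)^{1/2}$. Combining this with (20) and Stirling's formula, we obtain

$$w_m\asymp1/\kappa_m,\qquad|P(s)|\asymp|s|^{1/2}\ \text{ on the contours }|\sigma|=J+\tfrac14,\quad J=1,2,\dots\tag{21}$$

In particular, $v$ is square summable. The function $F$ is bounded on the same contours. Indeed, the Schwarz inequality bounds the squared modulus of the sum in (16) by

$$C\sum_{l\ge1}\frac{J+l}{l\,(J+\frac14-l)^2},$$

which is bounded in $J$.

We can now show that $0\le K\le1$, by the standard argument for a Hankel operator with a unimodular symbol. For a real vector $a$ with finitely many non-zero entries, let $T(s)=\sum_ma_m\sqrt{w_m}/(s+\kappa_m)$. Closing the contour to the right and using (21), we have

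$$|Ka|^2=\sum_mw_mT(\kappa_m)^2=\int\frac{dp}{2\pi}\,\frac{P(-ip)}{P(ip)}\,T(ip)^2\le\int\frac{dp}{2\pi}\,|T(ip)|^2=a\cdot Ka.\tag{22}$$

This gives both $K\geq0$ and $|Ka|\le|a|$.

Now consider $Y(s)=(s^2+k^2)F(s)/P(s)$, and put $Z_m=\sqrt{w_m}\,Y(-\kappa_m)/\kappa_m$. Then $|Z_m|\asymp|F(-\kappa_m)|$, so $Z$ is square summable by (18). The only poles of $Y$ are at the $\kappa_m$. By (17), their residues are $\gamma\kappa_m\sqrt{w_m}\,Z_m$. Since $Y/s^2\to0$ on the contours in (21), Cauchy's theorem gives

$$Y(s)=Y(0)+Y_1s+\gamma\sum_m\sqrt{w_m}\,Z_m\,\frac{s}{s-\kappa_m}\tag{23}$$

for some constant $Y_1$. The sum converges absolutely because $\sum_m|v_mZ_m|<\infty$.

Dominated convergence shows that $Y(s)/s\to Y_1$ as $s\to-\infty$. On the other hand, $|Y(-\kappa_m)|/\kappa_m\asymp m^{1/4}|Z_m|$ must tend to zero along a subsequence. Hence $Y_1=0$. Setting $s=-\kappa_m$ in (23) now gives $Z=Y(0)v+\gamma KZ$, that is, $Z=Y(0)z$. Moreover $Y(0)\ne0$, since otherwise $F$ would vanish identically.

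Finally, (16) shows that $P(\mp ik)Y(\mp ik)=-h_0(0)(1\pm i\tan\delta)$. The ratio of these two equations is (5), because $\arctan(k/\kappa_n)=\arcsin(k/\sqrt{2n})$. At $k=0$, we compare the terms linear in $s$ in $P(s)Y(s)=h_0(0)(As-1)+O(s^2)$. This gives $\ell\equiv A(0)=\eta(1/2)/\sqrt2+\gamma\,v\cdot z$, which is (6).

Let us see what this implies for $f$. Stopping the series (6) at order $p$ leaves an error of at most $|v|^2|\gamma|^{p+1}/(1-|\gamma|)$. Since $d\ell/d\gamma=|z|^2>0$, the function $f$ is analytic and strictly increasing for $0<\alpha<1$.

The two ends of this interval are most easily read from (12) at $k=0$. Let $\Lambda_e$ and $\Lambda_o$ be the square roots of $-\partial_y^2+y^2-1$ on the half-line, with Neumann and Dirichlet conditions respectively. After rescaling $G$, the quantity maximized in (12) is

$$2\,{\rm Re}\langle\sqrt2h_0,G\rangle-\langle G,(\Lambda_e+t^2\Lambda_o)G\rangle .$$

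The square root is operator monotone, so $0\le\Lambda_e\le\Lambda_o$. Hence $\ell$ lies between $\cos^2\theta$ and $\cot^2\theta$ times $\sum_mO_{m0}^2/\kappa_m$. Evaluating $O_{m0}$ from (14), we get

$$\frac\pi\mu\tan^2\theta\le f(\alpha)\le\frac\pi\mu\sec^2\theta,\qquad\mu=\sum_{l\ge0}\binom{2l}{l}\frac{4^{-l}}{(2l+1)^{3/2}}.\tag{24}$$

Thus $f\simeq4/[\pi\mu(1-\alpha)^2]$ near fermions. The power is the same as on the cylinder [5].

Near bosons, we use the fact that $1/\ell$ is the minimum of $\int_{x>0}h_0^2|\nabla u|^2$, where $h_0u$ obeys (2) and $\int h_0^2\,u(0,y)\,dy=1$. In polar coordinates, take $u\propto\min(r,1)^\alpha e^{i\alpha\varphi}$, with the phase switched off between $x=1$ and $x=2$. This gives $1/\ell\le\sqrt\pi\,\alpha+O(\alpha^2)$.

The minimizer therefore has energy $O(\alpha)$. By the Poincaré and trace inequalities, its root mean square $\bar u(R)$ on any fixed semicircle tends to 1 as $\alpha\to0$. The angular momenta allowed by (2) are $\alpha+2n$, so the region $r<R$ contributes at least

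$$\pi h_0(R)^2\int_0^R\Big(\bar u'^2+\frac{\alpha^2\bar u^2}{r^2}\Big)r\,dr\ge\pi h_0(R)^2\,\alpha\,\bar u(R)^2 .$$

Letting $\alpha\to0$ and then $R\to0$, we find $f/\alpha\to\sqrt{2\pi}$. The exact answer thus agrees with the perturbative result of [3].

We now turn to $N$ anyons and prove the statement made below (8). We first count the levels, then build approximate eigenfunctions, and finally estimate their error. The counting rests on the inequality

$$\int_{d_j=0}\|\Phi\|^2+\int e^{-d_j/2}\|\Phi\|^2\le C\,Q(\Phi),\tag{25}$$

valid for $L\ge N$ and any $\Phi$ obeying (2).

To prove it, note that at every point some $l\ne j$ has $d_j+d_l\ge1$. Consider the line on which $d_j$ increases from zero while $d_l$ decreases to zero, with the other gaps fixed. Write $\Phi=\chi(x)\prod_ih_0(y_i)+\Phi^\perp$. Since $H_\perp\ge2$ on $\Phi^\perp$, the one-dimensional Sobolev inequality bounds $\|\Phi^\perp\|^2$ everywhere on the line by $C$ times the energy on that line. The argument of (11) then gives the same bound for $|\chi|^2$ at $d_j=0$. Along the line, this bound grows by at most a factor $C(1+d_j)$. Integrating over the lines and summing over $l$ gives (25).

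It follows that

$$(\Phi,\Phi)-\int|\chi|^2\le\tfrac12Q(\Phi),\qquad(1+L^{-1/2})\,Q(\Phi)\ge\int|\nabla\chi|^2+\frac{L^{-1/2}}C\sum_j\int_{d_j=0}|\chi|^2.\tag{26}$$

The last expression is the energy of the gas (3) with $cL\propto L^{1/2}\to\infty$. Its levels, multiplied by $L^2$, tend to those of impenetrable bosons [2]. Conversely, an impenetrable-boson state multiplied by $\prod_ih_0(y_i)$ obeys (2) and is a valid trial state. By the min-max principle, $L^2$ times the $n$th eigenvalue of $H_2$ therefore tends to the $n$th smallest value of $\sum_j(2\pi I_j)^2$. This is the periodic analogue of the result of [6].

Now fix a solution of (8), and form the Bethe wave

$$\Psi_\emptyset=L^{-N/2}\sum_{\mathcal P}{\rm sgn}\,\mathcal P\,\prod_{i<j}e^{i\delta((p_j-p_i)/\sqrt2)}\prod_je^{ip_jx_j}h_0(y_j),\qquad p_j=k_{\mathcal P(j)},\tag{27}$$

where $\mathcal P$ runs over permutations. Let $B$ be a set of bonds, no two of which are adjacent, and suppose first that $N\notin B$. For each $j\in B$, every term of (27) contains a factor $e^{i\delta(k)+ikx}h_0(y)$ in the relative variables of that bond. We define $\Psi_B$ by replacing each such factor with $i\xi_k(x,y)$.

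By (8), carrying the first particle or pair around the ring to the last place leaves $\Psi_B$ unchanged. The labelling may therefore start after any bond outside $B$. This defines $\Psi_B$ for all $B$, and it makes $\sum_B\Psi_B$ invariant under cyclic relabelling.

Each $\Psi_B$ solves the Schrödinger equation with energy $E$ wherever all the gaps are positive. Suppose that $B$ contains none of $j-1$, $j$, $j+1$. Combining the terms related by $p_j\leftrightarrow p_{j+1}$, we see that $\Psi_B+\Psi_{B\cup\{j\}}$ depends on the relative variables of the bond $j$ through $2i\psi_k$. This sum therefore satisfies both boundary conditions at $d_j=0$. The only terms which violate them are those with $j-1$ or $j+1$ in $B$, and these matter only when three particles are close.

The wave function is very small in such regions. To express this, let $\|\Phi\|_1^2=\|\Phi\|^2+\|\nabla_x\Phi\|^2+\langle\Phi,H_\perp\Phi\rangle$ at a given $x$. For small $k$, this norm of $\xi_k$ and of its first three $k$ derivatives is bounded by a single function $\rho(d)$ of the gap $d=\sqrt2\,x$. By (9) and Cauchy's formula, we may take $\rho$ to be square integrable near $d=0$ and $O(e^{-3d/4})$ for $d\ge1$. We claim that, for every $j$,

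$$\|\Psi_B\|_1\le C\,L^{-N/2-3}D^3\prod_{l\in B}\rho(d_l),\qquad D=1+d_j+d_{j+1}+\sum_{l\in B}d_l .\tag{28}$$

If the bonds in $B\cup\{j,j+1\}$ make up the whole ring, then $D\ge L$ and (28) is immediate. Otherwise, start the labelling after some other bond, and sum first over the permutations of $p_j,p_{j+1},p_{j+2}$. Remove the symmetric factor $e^{i(p_j+p_{j+1}+p_{j+2})x_j}$ from the summand, or from its gradient. What remains has third derivatives in these three momenta bounded by $CL^{-N/2}D^3\prod_l\rho(d_l)$. Antisymmetrization in three variables annihilates all polynomials of degree less than three. Since the momenta are $O(1/L)$, Taylor's formula gives (28).

We restore the condition (2) with cutoffs. Let $\tau(d)$ be a smooth function equal to 0 for $d\le1$ and to 1 for $d\ge2$. Define

$$\Psi=\sum_B\Theta_B\Psi_B,\qquad\Theta_B=\prod_j\tau(d_j+d_{j+1})\prod_{l\in B}\tau(2d_{l-1})\,\tau(2d_{l+1}).\tag{29}$$

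At $d_j=0$, we have $\Theta_B=0$ if $B$ contains $j-1$ or $j+1$. The remaining sets occur in pairs $B$ and $B\cup\{j\}$, whose cutoffs are equal there. Hence $\Psi$ obeys (2) exactly.

Let $W=\sum_je^{-(d_j+d_{j+1})/2}$ and $\|\Phi\|_W^2=\int W\|\Phi\|_1^2$. Then

$$\|\Psi\|_W^2,\qquad\int W^{-1}\|(1-\Theta_B)\Psi_B\|_1^2,\qquad\int_{d_j=0}W^{-1}\|\Psi_B\|_1^2\qquad\text{are all }O(L^{-8}),\tag{30}$$

where in the last integral $B$ contains $j-1$ or $j+1$. To see this, observe that $\Theta_B\ne1$ requires $d_i+d_{i+1}\le2+\sum_{l\in B}d_l$ for some $i$. By (28), all three integrands are then bounded by sums of terms of the form

$$C\,L^{-N-6}D^6\,e^{-(d_i+d_{i+1})/2}\prod_{l\in B}e^{d_l}\rho(d_l)^2,$$

with $D$ formed from the bonds $i$ and $i+1$. The gaps appearing here are confined to values of order one, and the other coordinates contribute a factor of at most $L^{N-2}$. If these gaps make up the whole ring, the integral is exponentially small. This proves (30).

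Consider now the residual $\mathcal R(\Phi)=Q(\Phi,\Psi)-E\,(\Phi,\Psi)$, for any $\Phi$ of finite energy obeying (2). We write $\Psi=\sum_B\Psi_B-\sum_B(1-\Theta_B)\Psi_B$. The second sum is controlled by the second estimate in (30).

For the first sum, Green's formula leaves only boundary terms. (It may be applied with the series (9) truncated, and the truncation then removed.) At $d_j=0$, the pairs $\Psi_B+\Psi_{B\cup\{j\}}$ give zero by (10). The other terms are controlled by the third estimate in (30), together with the trace inequality $\int_{d_j=0}W\|\Phi\|^2\le C\|\Phi\|_W^2$, which holds because $|\nabla W|\le CW$. Using (25) in the last step, we obtain

$$|\mathcal R(\Phi)|\le CL^{-4}\|\Phi\|_W\le CL^{-4}\,Q(\Phi)^{1/2}.\tag{31}$$

It remains to convert (31) into a statement about eigenvalues. Fix a value $\mathcal E$ of $\sum_j(2\pi I_j)^2$. Label the sets $\{I_j\}$ which give this value by $a$, and let $E_a$, $\Psi_a$ and $\mathcal R_a$ be the corresponding energies, states and residuals. As $L\to\infty$, the $\Psi_a$ approach distinct Slater determinants multiplied by $\prod_ih_0(y_i)$. Their Gram matrix therefore tends to a positive multiple of the unit matrix.

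Let $\Pi$ project on the eigenvalues $\lambda$ of $H_2$ for which $L^2\lambda\to\mathcal E$. By the counting above, its rank equals the number of labels $a$. All other eigenvalues obey $|\lambda-E_a|\ge(\lambda+L^{-2})/C$. Put $\Psi_a'=(1-\Pi)\Psi_a$, and choose $\Phi={\rm sgn}(H_2-E_a)\Psi_a'$ in (31). This gives

$$Q(\Psi_a')+L^{-2}(\Psi_a',\Psi_a')\le CL^{-4}\,Q(\Psi_a')^{1/2},$$

so the left side is $O(L^{-8})$. The $\Pi\Psi_a$ are thus a basis for the range of $\Pi$, with the same limiting Gram matrix. By (30) and (31),

$$\big(\Pi\Psi_{a'},(H_2-E_a)\Pi\Psi_a\big)=\mathcal R_a(\Psi_{a'})-\mathcal R_a(\Psi'_{a'})=O(L^{-8}).\tag{32}$$

In this basis, $H_2$ is the diagonal matrix with entries $E_a$, plus $O(L^{-8})$. Gershgorin's theorem pairs its eigenvalues with the $E_a$ to this accuracy, which completes the proof.

We can now say precisely how far the conjecture of [3] holds. The exact Bethe equations of (3) are (8) with $\delta$ replaced by $\arctan(\sqrt2k/c)$. For $c=f(\alpha)$, the two phase shifts differ by $\beta k^3+O(k^5)$, where $\beta=dA/dk^2$ at $k=0$. This coefficient is strictly positive by (12). Corresponding levels of $H_2$ and $H_1$ therefore differ by

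$$E^{(2)}-E^{(1)}=-\frac{\sqrt2\,\beta}{L}\sum_{i<j}(k_i-k_j)^4+O(L^{-6}).\tag{33}$$

For semions, (5) gives $\sqrt2\,\beta=[\eta(3/2)+2\eta(1/2)^3]/12$. Any other fixed value of $c$ produces a difference of order $L^{-3}$, so (6) is the only possible choice for $f$.

To conclude, let us restore units and hold the length of the channel fixed. Impenetrable bosons give the anyon levels with an error of order $b$. The $\delta$-function gas with the coupling (6) reduces the error to order $b^3$, and no choice of $f(\alpha)$ does better. The Bethe equations (8) with the phase shift (5) reduce it to $O(b^6)$.

Our estimates are for fixed $N$, $\alpha$ and level index, and they do not cover the thermodynamic limit. We have also used the harmonic form of the confinement to separate the centre of mass. We expect the remaining $O(b^6)$ term to be a genuine three-body effect, but we have not shown that its coefficient is non-zero.
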